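\documentclass[12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{pro}[thm]{Proposition}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{thmk}{Theorem}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{rem}[thm]{Remark}
  \newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eF}{\EuScript{F}}
\newcommand{\eS}{\EuScript{S}}
\newcommand{\eU}{\EuScript{U}}
\newcommand{\SP}{\mathrm{SP}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\textbi}[1]{\textit{\textbf{#1}}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of Continuous Enumeration of Eigenvalues via Chains of Matchings}
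\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato showed that the eigenvalues along a continuous path of matrices can be labelled by continuous functions. Azamov, Daniels and Tanaka extended this to unitary Schatten-class perturbations of the identity, by means of a selection theorem for paths of summable multisets in an arbitrary based metric space. We give a short proof of their theorem in its full generality. We match the multisets at finitely many times, observe that the resulting discrete paths are automatically equicontinuous, and take one limit along an ultrafilter. Kato's theorem is not used, and is recovered as a special case.
\end{abstract}

\begin{keyword}
Continuous Enumeration \sep Multisets \sep Compact Perturbations \sep Ultrafilters
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Consider an $n \times n$ matrix which depends continuously on a real parameter. Its eigenvalues vary continuously as an unordered tuple, that is, as a point of the quotient $\SP^n(\C)$ of $\C^n$ by permutations of the coordinates. A theorem of Kato says that they can also be followed individually, however often they collide.

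\begin{thmk}[{\cite[Theorem II.5.2]{Kato}}]
\label{thm:kato}
Every continuous mapping from an interval into $\SP^n(\C)$ lifts to a continuous mapping into $\C^n$.
\end{thmk}

Azamov, Daniels and Tanaka obtained a version for infinitely many eigenvalues. Let $\cH$ be a separable Hilbert space, let $\T$ be the unit circle, and let $\Phi$ be a symmetric norm, such as an $\ell^p$-norm. For a compact operator $A$, write $\|A\|_\Phi$ for the value of $\Phi$ on its sequence of singular values. Denote by $\eU_\Phi(\cH,1)$ the group of unitary operators $U$ for which $U-1$ is compact and $\|U-1\|_\Phi<\infty$, with the metric $\|U-U'\|_\Phi$.

\begin{thm}[{\cite[Theorem 1.1]{ADT}}]
\label{thm:unitary}
Suppose that $U : I \to \eU_\Phi(\cH,1)$ is continuous, where $I \subseteq [-\infty,\infty]$ is an interval. Then there are continuous functions $\lambda_1,\lambda_2,\dots : I \to \T$ with the following property. For every $t \in I$, the sequence $(\lambda_j(t))_{j\in\N}$ contains each $z \neq 1$ exactly as often as its multiplicity as an eigenvalue of $U(t)$, and contains $1$ infinitely often.
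\end{thm}

This theorem allows the unitary spectral flow, which Pushnitski \cite{Pushnitski} related to the spectral shift function, to be defined by counting the crossings of individual eigenvalues. Its substance is a selection theorem for multisets in an arbitrary based metric space \cite[Theorem 3.1]{ADT}. The purpose of this paper is to give a short proof of that selection theorem (Theorem~\ref{thm:main}), and hence of Theorem~\ref{thm:unitary}.

The proof in \cite{ADT} begins with continuity results for sums, differences and intersections of multisets. It then treats the finite-rank case by Kato's induction, extends single branches by Zorn's lemma, and glues finite-rank pieces which capture all points at distance at least $\epsilon$ from the basepoint. Such pieces are removed one after another as $\epsilon \to 0$, and an exhaustion argument deals with non-compact intervals. We replace all of this by three observations.
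\begin{enumerate}[(1)]
\item On a finite set of times, one can enumerate the multisets by matching each with the next. This produces discrete paths, which we call chains.
\item The chains are equicontinuous. Indeed, the distances between points of the multiset at time $t$ form a countable compact set. This set has gaps arbitrarily close to $0$, and near time $t$ the steps of a chain are too short to cross a given gap.
\item Limits of chains along an ultrafilter are therefore continuous. They have the correct multiplicities, because an ultraproduct of $m$-element sets has $m$ elements.
\end{enumerate}
Collisions and visits to the basepoint need no separate treatment. The parameter set may even be an arbitrary subset of $[-\infty,\infty]$.

There are two other closely related results. Azamov \cite[Theorem 3.1]{Azamov} had earlier treated $\ell^1$-summable multisets in $\T$, for paths starting at the trivial multiset, by lifting to $\R$ and using its order. Recently Hull, Payne and Weighill \cite[Theorem 1.2]{HPW} showed that a bottleneck-continuous path of persistence diagrams decomposes into countably many paths of points. This is a selection problem of the same kind in the plane, with the diagonal in the role of the basepoint. Their proof was not available to us, so we make no comparison with it and cannot exclude an overlap in method.

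The ingredients of our argument have precedents. Matching along partitions and passing to a limit is how De Lellis and Spadaro \cite[Proposition 1.2]{DS} select branches of a multiple-valued Sobolev function on an interval; there equicontinuity comes from the Sobolev bound. The principle that totally disconnected fibres force equicontinuity underlies path lifting for light open mappings \cite{Whyburn,Floyd}. Ultralimits of matchings between two persistence diagrams are used in \cite[\S 6]{CGGMV}, and the counting fact in (3) is standard. What we contribute is their combination into a direct proof.

We fix the terminology in \S\ref{sec:multisets}, prove the selection theorem in \S\ref{sec:enumeration}, and apply it to operators in \S\ref{sec:operators}. No result of \cite{ADT} is assumed.

\section{Multisets and Ultrafilters}
\label{sec:multisets}

This section recalls the definitions of \cite[\S 2]{ADT}, together with the elementary properties of ultrafilters which we need.

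\begin{notation}
Throughout, $(X,d)$ is a metric space with a basepoint $x_0$.
\end{notation}

\subsection{Symmetric norms}

A \textbi{symmetric norm} is a norm $\Phi$ on the finitely supported real sequences which is invariant under permutations and sign changes and satisfies $\Phi(1,0,0,\dots)=1$. Replacing some entries of $\xi$ by zero does not increase $\Phi(\xi)$, since the result is the average of $\xi$ and a sign change of $\xi$. Hence $\Phi(\xi):=\lim_n \Phi(\xi_1,\dots,\xi_n,0,\dots) \in [0,\infty]$ is defined for every null sequence $\xi$, and
\begin{equation}
\label{eq:sup}
\sup_j |\xi_j| \leq \Phi(\xi).
\end{equation}

\subsection{Multisets and matchings}

A sequence $(a_j)_{j\in\N}$ in $X$ which converges to $x_0$ determines a \textbi{multiset} $S=\{a_1,a_2,\dots\}^*$. In it, each $x \neq x_0$ has the finite multiplicity $\#\{j \mid a_j=x\}$, while $x_0$ has infinite multiplicity by convention. Two multisets are equal if their multiplicities agree. We call $(a_j)$ an \textbi{enumeration} of $S$, and a \textbi{proper} one if $a_j=x_0$ for infinitely many $j$. Since $a_j \to x_0$, the \textbi{support}
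\[
\supp S := \{x_0,a_1,a_2,\dots\}
\]
is countable and compact, and each of its points other than $x_0$ is isolated in it.

The space $\eS_\Phi(X,x_0)$ consists of the multisets with $\Phi\big((d(a_j,x_0))_j\big)<\infty$. Its distance is
\[
d_\Phi(S,T) := \inf \Phi\big((d(a_j,b_j))_j\big),
\]
where $(a_j)$ and $(b_j)$ run over the enumerations of $S$ and $T$. When $\Phi$ is the supremum norm we write $\eS_\infty(X,x_0)$ and $d_\infty$. By \eqref{eq:sup} we always have $d_\infty \leq d_\Phi$.

The following observation is implicit in \cite[\S 2]{ADT}.

\begin{lem}
\label{lem:matching}
If $d_\infty(S,T)<c$ and $(a_j)$ is a proper enumeration of $S$, then $T$ has a proper enumeration $(b_j)$ with $\sup_j d(a_j,b_j)<c$.
\end{lem}
\begin{proof}
Take enumerations $(a'_j)$ of $S$ and $(b'_j)$ of $T$ with $\sup_j d(a'_j,b'_j)<c$, and make both proper by inserting $x_0$ after every term. Now each point occurs equally often in $(a'_j)$ and $(a_j)$, so some permutation turns the former into the latter. Apply the same permutation to $(b'_j)$.
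\end{proof}

In particular, if $d_\infty(S,T)<c$, then each point of $\supp S$ is at distance less than $c$ from a point of $\supp T$. Applying the lemma twice gives the triangle inequality for $d_\infty$.

\subsection{Ultrafilters}

Any family of subsets of a set $\eF$ with the finite intersection property is contained in an ultrafilter on $\eF$. Once an ultrafilter is fixed, we say that a statement holds for \textbi{almost all} $F \in \eF$ if the set on which it holds belongs to the ultrafilter. We use two standard facts (see \cite[Chapter I, \S\S 6--9]{Bourbaki}).
\begin{enumerate}
\item[(U1)] A finite conjunction of statements holds for almost all $F$ if and only if each of them does. A finite disjunction holds for almost all $F$ if and only if one of them does.
\item[(U2)] If points $y_F$ of a compact metric space are given for almost all $F$, then there is a unique point $\lim_F y_F$ of that space, each of whose neighbourhoods contains $y_F$ for almost all $F$.
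\end{enumerate}

\section{Continuous Enumeration of Paths of Multisets}
\label{sec:enumeration}

When $I$ is an interval, the following result is \cite[Theorem 3.1]{ADT}.

\begin{thm}[continuous enumeration]
\label{thm:main}
Let $\Phi$ be any symmetric norm, let $I$ be a non-empty subset of $[-\infty,\infty]$, and let $S : I \to \eS_\Phi(X,x_0)$ be continuous. Then there are continuous mappings $\lambda_1,\lambda_2,\dots : I \to X$ such that $(\lambda_j(t))_{j\in\N}$ is a proper enumeration of $S(t)$ for every $t \in I$.
\end{thm}

\begin{notation}
As $[-\infty,\infty]$ is homeomorphic to $[0,1]$, we may assume $I \subseteq [0,1]$. Put
\[
K_t := \supp S(t), \qquad \omega(s,t) := d_\infty(S(s),S(t)) + |s-t|, \qquad s,t \in I.
\]
Then $\omega$ is symmetric and satisfies the triangle inequality. Since $d_\infty \leq d_\Phi$, we have $\omega(s,t) \to 0$ as $s \to t$.
\end{notation}

\subsection{Reduction to two lemmas}

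\begin{defn}
A \textbi{chain} on a finite set $F \subseteq I$ is a mapping $\gamma : F \to X$ such that $\gamma(s) \in K_s$ for all $s \in F$, and $d(\gamma(s),\gamma(s')) \leq \omega(s,s')$ whenever $s,s'$ are consecutive points of $F$.
\end{defn}

\begin{lem}[existence of chains]
\label{lem:existence}
On each non-empty finite set $F \subseteq I$ there are chains $\gamma^F_1,\gamma^F_2,\dots$ such that $(\gamma^F_j(t))_{j\in\N}$ enumerates $S(t)$ for every $t \in F$.
\end{lem}

\begin{lem}[equicontinuity of chains]
\label{lem:equi}
For all $t \in I$ and $\epsilon>0$ there is $\eta>0$ such that every chain $\gamma$, on any finite set $F \ni t$, satisfies
\[
d(\gamma(s),\gamma(t))<\epsilon, \qquad s \in F, \quad |s-t|<\eta.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemmas~\ref{lem:existence} and~\ref{lem:equi}]
Let $\eF$ be the set of non-empty finite subsets of $I$. The sets $\{F \in \eF \mid t \in F\}$, where $t \in I$, have the finite intersection property. Fix an ultrafilter containing them, so that each $t \in I$ lies in almost all $F$.

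A \textbi{label} is a function $\alpha$ from $\eF$ to $\N$, defined for almost all $F$. Two labels are identified if they agree for almost all $F$. Using the chains of Lemma~\ref{lem:existence}, define for each label
\[
\lambda_\alpha(t) := \lim_F \gamma^F_{\alpha(F)}(t) \in K_t, \qquad t \in I.
\]
The limit exists by (U2), because $K_t$ is compact.

(A) \emph{Each $\lambda_\alpha$ is continuous.} Given $t$ and $\epsilon$, take $\eta$ from Lemma~\ref{lem:equi}, and let $s \in I$ satisfy $|s-t|<\eta$. Almost all $F$ contain both $s$ and $t$, so in the limit the lemma gives $d(\lambda_\alpha(s),\lambda_\alpha(t)) \leq \epsilon$.

(B) \emph{If $x \in K_t \setminus \{x_0\}$ has multiplicity $m$ in $S(t)$, then exactly $m$ labels satisfy $\lambda_\alpha(t)=x$.} For $F \ni t$, let $\alpha_1(F)<\dots<\alpha_m(F)$ be the indices $j$ with $\gamma^F_j(t)=x$. This defines $m$ distinct labels. Using first that $x$ is isolated in $K_t$, and then (U1), we get
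\begin{align*}
\lambda_\alpha(t)=x
&\iff \alpha(F) \in \{\alpha_1(F),\dots,\alpha_m(F)\} \text{ for almost all } F \\
&\iff \alpha \in \{\alpha_1,\dots,\alpha_m\}.
\end{align*}

(C) \emph{Only countably many labels satisfy $\lambda_\alpha \not\equiv x_0$.} Let $Q$ be a countable dense subset of $I$. By (A), such a label has $\lambda_\alpha(q) \neq x_0$ for some $q \in Q$. By (B) and the countability of $K_q$, each $q$ accounts for only countably many labels.

Now arrange in one sequence the mappings $\lambda_\alpha$, one for each label in (C), together with countably infinitely many copies of the constant mapping $x_0$. The terms are continuous by (A). Their values at any $t$ lie in $K_t$, and by (B) they form a proper enumeration of $S(t)$.
\end{proof}

\subsection{Existence of chains (Proof of Lemma~\ref{lem:existence})}

\begin{proof}
Write $F=\{t_1<\dots<t_n\}$, and start with any proper enumeration $(\gamma^F_j(t_1))_j$ of $S(t_1)$. Given a proper enumeration $(\gamma^F_j(t_i))_j$ of $S(t_i)$, apply Lemma~\ref{lem:matching} with $c=\omega(t_i,t_{i+1})>d_\infty(S(t_i),S(t_{i+1}))$ to obtain the proper enumeration $(\gamma^F_j(t_{i+1}))_j$ of $S(t_{i+1})$. Each $\gamma^F_j$ is then a chain.
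\end{proof}

\subsection{Equicontinuity of chains (Proof of Lemma~\ref{lem:equi})}

\begin{proof}
The set of distances
\[
D := \{d(x,y) \mid x,y \in K_t\}
\]
is countable and compact. We can therefore pick $r \in (0,\epsilon) \setminus D$, and then $\delta := \frac12 \dist(r,D)$ is positive. Choose $\eta>0$ so that $\omega(s,t)<\delta$ for all $s \in I$ with $|s-t|<\eta$.

Let $\gamma$ be a chain on $F \ni t$, and consider $u(s):=d(\gamma(s),\gamma(t))$ on $G:=F \cap (t-\eta,t+\eta)$. For $s \in G$ we have $d_\infty(S(s),S(t))<\delta$, so $d(\gamma(s),y)<\delta$ for some $y \in K_t$. Thus $u(s)$ differs by less than $\delta$ from $d(y,\gamma(t)) \in D$, and hence
\[
|u(s)-r|>\delta.
\]
On the other hand, consecutive points $s,s'$ of $G$ are consecutive in $F$, so
\[
|u(s)-u(s')| \leq d(\gamma(s),\gamma(s')) \leq \omega(s,s') \leq \omega(s,t)+\omega(t,s')<2\delta.
\]
Together these estimates show that $u-r$ has the same sign at consecutive points, and so throughout $G$. Since $u(t)=0$, we conclude that $u<r<\epsilon$ on $G$.
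\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
Labels must be allowed to depend on $F$. Take $I=X=[0,1]$, $x_0=0$ and $S(t)=\{t,0,0,\dots\}^*$. Let $\gamma^F_j(t)=t$ if $j=\#F$, and $\gamma^F_j(t)=0$ otherwise. Every constant label gives the zero path, and it is the label $\alpha(F)=\#F$ which recovers the moving point.
\end{rem}

\begin{rem}
To deduce Theorem~\ref{thm:kato}, give $\C$ the metric $\min\{|z-w|,1\}$ and adjoin a basepoint $x_0$ at distance $1$ from every point. A path in $\SP^n(\C)$ is then a $d_\infty$-continuous path of multisets. On an interval, each $\lambda_j$ from Theorem~\ref{thm:main} equals $x_0$ either everywhere or nowhere. Exactly $n$ are of the second kind, and they form the required lift.
\end{rem}

\section{Eigenvalues of Compact Perturbations of the Identity}
\label{sec:operators}

It remains to recall why a continuous path of operators gives a continuous path of multisets.

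\subsection{Preliminaries}

Let $T$ be an operator on $\cH$ with $T-1$ compact. Its spectrum away from $1$ consists of eigenvalues of finite algebraic multiplicity, which can accumulate only at $1$. These define a multiset $\Sigma(T) \in \eS_\infty(\C,1)$ with support $\sigma(T) \cup \{1\}$. We use two textbook facts \cite[\S IV.3]{Kato}, each valid for all $T'$ sufficiently close to $T$ in operator norm.
\begin{enumerate}
\item[(P1)] A given open set containing $\sigma(T)$ also contains $\sigma(T')$.
\item[(P2)] A given open disc, whose boundary misses $\sigma(T)$ and whose closure misses $1$, contains equally many eigenvalues of $T$ and $T'$, counted with algebraic multiplicity.
\end{enumerate}
The first comes from the Neumann series. The second holds because the Riesz projection of the disc depends continuously on the operator, and projections at distance less than $1$ have the same rank.

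\subsection{Continuity and enumeration of the spectrum}

\begin{pro}
\label{pro:spectrum}
On the compact perturbations of the identity, the mapping $T \mapsto \Sigma(T) \in \eS_\infty(\C,1)$ is continuous with respect to the operator norm.
\end{pro}
\begin{proof}
Fix $T$ and $\epsilon>0$. Choose an open disc $B_0$ centred at $1$, of diameter less than $\epsilon$, whose boundary misses $\sigma(T)$. Surround the finitely many remaining points of $\sigma(T)$ by open discs $B_1,\dots,B_k$ of diameter less than $\epsilon$, so that all $k+1$ closures are disjoint.

Let $T'$ be close enough to $T$, and take proper enumerations of $\Sigma(T)$ and $\Sigma(T')$. By (P1), all their terms lie in these discs. By (P2), they have equally many terms in each $B_i$ with $i \geq 1$, and both have infinitely many in $B_0$. After permuting one of them, corresponding terms lie in the same disc. Hence $d_\infty(\Sigma(T),\Sigma(T')) \leq \epsilon$.
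\end{proof}

\begin{cor}
\label{cor:operators}
Let $\{T(t)\}_{t \in I}$ be a norm-continuous family of compact perturbations of the identity, where $\emptyset \neq I \subseteq [-\infty,\infty]$. Then there are continuous functions $\lambda_1,\lambda_2,\dots : I \to \C$ whose values at each $t$ form a proper enumeration of $\Sigma(T(t))$. They take values in $\C \setminus \{0\}$ if every $T(t)$ is invertible, and in $\T$ if every $T(t)$ is unitary.
\end{cor}
\begin{proof}
Combine Proposition~\ref{pro:spectrum} with Theorem~\ref{thm:main}, and note that $\lambda_j(t) \in \sigma(T(t)) \cup \{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
By \eqref{eq:sup}, applied to singular values, the operator norm is at most $\|\cdot\|_\Phi$. So $U$ is norm-continuous, and Corollary~\ref{cor:operators} applies.
\end{proof}

\end{document}
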